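\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Ancient cylindrical Ricci flows with dominant linear mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ancient Ricci flows which are asymptotic to a cylinder $\R^k\times S^{n-k}$ and have dominant linear mode. No sign is imposed on the curvature. We prove a comparison principle for these flows, and use it to reduce their classification to that of steady gradient solitons. We also find the optimal exponential rate at which they approach the product of the Bryant soliton with $\R^{k-1}$: every exponent below $1$ is attained, and any exponent above $1$ forces an isometry. The results apply to the four-dimensional bubble-sheet. The steady case is settled here only under additional hypotheses.
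\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Singularities of the Ricci flow are modelled on \textit{ancient} solutions, which are defined on a time interval $(-\infty,T)$. In dimension $3$, the models are Perelman's $\kappa$-solutions \cite{Perelman}. Brendle \cite{Brendle13,Brendle20} classified the noncompact ones. Angenent, Brendle, Daskalopoulos, and \v Se\v sum \cite{ABDS} determined the asymptotics of the compact ones, and this led to their classification in \cite{BDS}. These theorems were extended to higher dimensions under an isotropic curvature condition in \cite{BN,BDNS}. A classification of four-dimensional $\kappa$-solutions is given in \cite{LQSW}.

All of this work uses nonnegative curvature. That property is automatic in dimension $3$, but not in higher dimensions. For the study of singularities, the natural hypothesis is only that the solution looks like a cylinder as $t\to-\infty$. For mean curvature flow, Bamler and Lai \cite{BLmcf} showed that this hypothesis suffices. For four-dimensional Ricci flow, the corresponding statement was conjectured by Haslhofer \cite{Haslhofer}.

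Bamler and Lai \cite{BL} proved that an ancient Ricci flow asymptotic to $\R^k\times S^{n-k}$ is either the cylinder itself, or has a dominant linear mode, or has a dominant quadratic mode. Throughout this paper we assume $2\le k\le n-2$, and we put $m=n-k$ and $l=k-1$. By a \textit{linear-mode flow} we mean a complete connected ancient flow $(M,g(t))$, with bounded curvature on compact time intervals, which is asymptotically $(n,k)$-cylindrical and has dominant linear mode in the sense of \cite{BL}. The model for these flows is
\[(\bar M,\bar g)=B\times\R^l,\]
where $B$ is the Bryant soliton of dimension $m+1$. We denote the potential of $B$ by $x$, and normalize it by $\overline{\Ric}=\bar\nabla^2x$, $\bar R+|\bar\nabla x|^2=1$, and $\min x=0$.

It is shown in \cite{BL} that, after rescaling, a linear-mode flow contains a region which differs from $\{x>x_0\}\subset\bar M$ by $O(e^{-c_0x})$ for some $c_0>0$. We always use this scale, and call the flow \textit{standard} if it is isometric to the model. The following is expected:

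\begin{conjecture}\label{conj}
Every linear-mode flow is standard.
\end{conjecture}

This is proved in \cite{BL} for $\kappa$-solutions. The lack of a comparison principle is named there as the obstacle in general. For $k=1$, Chan and Lai \cite{CL} proved the analogous statement for steady gradient solitons. Our main result removes the time dependence from Conjecture \ref{conj}:

\begin{theorem}\label{main}
Let $(M,g(t))$ be a linear-mode flow. If $n\ge5$, assume that its curvature is bounded. If the flow is not standard, then there are points $(P_i,t_i)$ with $t_i\to-\infty$ such that $(M,g(t_i+t),P_i)$ converges smoothly to a complete steady gradient soliton with bounded curvature. This soliton is exponentially asymptotic to $\bar M$ in the sense of Definition \ref{admissible}, but is not homothetic to $\bar M$.
\end{theorem}

The proof rests on the following comparison principle:

\begin{theorem}\label{comparison}
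Let $(M,g(t))$ be a linear-mode flow. Then there is a solution $U:M\times(-\infty,T)\to\bar M$ of the harmonic map heat flow $\partial_tU=\Delta U-\bar\nabla x$ with the following properties:
\begin{itemize}
\item[(i)] $U^*\bar g\le g(t)$ at every point of $M$.
\item[(ii)] For some $x_2$, the map $U(\cdot,t)$ is a diffeomorphism from $U^{-1}(\{x>x_2\})$ to $\{x>x_2\}$ at each time.
\item[(iii)] For every $\alpha<1$, we have $|U_*g(t)-\bar g|\le C(\alpha)e^{-\alpha x}$ on $\{x>x_2\}$.
\end{itemize}
\end{theorem}

We also obtain three rigidity statements. The first shows that the threshold $1$ in (iii) can be passed only by the standard flow. The second plays the role of a positive mass theorem. It involves a solution $f$ of $(\partial_t-\Delta)f=-1$ which is asymptotic to $x$ (see Proposition \ref{caloric}). We write $\bar R(s)$ for the scalar curvature of $B$ on $\{x=s\}$.

\begin{theorem}\label{rigidity}
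Let $(M,g(t))$ be as in Theorem \ref{main}. Each of the following conditions implies that the flow is standard:
\begin{itemize}
\item[(a)] The estimate \eqref{chart} of Bamler and Lai holds with $c_0>1$.
\item[(b)] $R\ge\bar R(f)$ wherever $f$ exceeds some constant.
\item[(c)] At each point, the Ricci tensor has at least $k-1$ nonpositive eigenvalues.
\end{itemize}
\end{theorem}

These results fall short of Conjecture \ref{conj}. By Theorem \ref{main} and the proof of Theorem \ref{rigidity}, the conjecture in dimension $4$ would follow from the inequality $R\ge\bar R(f)$ for steady solitons asymptotic to $\bar M$. Chan and Lai proved this inequality for $k=1$. For $k\ge2$, we can prove it only under condition (c).

Several ideas come from earlier work. Lee and Tam \cite{LT} observed that the harmonic map heat flow into an evolving target of nonnegative curvature preserves Lipschitz bounds. The supersolution $Q$ in Section \ref{sec.reduction} is Perelman's weighted scalar curvature \cite{Perelman}, with the weight evolving forward in time as in Streets \cite{Streets}. Solutions of the heat equation are used to produce soliton potentials in \cite{LQSW}. The proof of Theorem \ref{rigidity}(c) adapts the sliding argument of \cite{CL}. The main new step is to show that the average of $Q$ decays faster than the average of a nontrivial nonnegative supersolution can.

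The paper is organized as follows. In Section \ref{sec.basic}, we extend the coordinates at infinity to solutions of the heat equation. Section \ref{sec.comparison} contains the construction of $U$. In Section \ref{sec.decay}, we prove that the metric approaches the model exponentially, away from the set where $U$ is far from an isometry. In Section \ref{sec.average}, we average over the symmetries of the model, which turns the flow into a system of linear ordinary differential equations. Theorems \ref{main} and \ref{rigidity} are proved in Sections \ref{sec.reduction} and \ref{sec.rigidity}. Appendix \ref{appendix} collects facts about the Bryant soliton.

\section{Basic properties of linear-mode flows}\label{sec.basic}

Let $(M,g(t))$, $t<T$, be a linear-mode flow, and put $\Box=\partial_t-\Delta$. We compose the maps in Theorem 1.3 of \cite{BL} with the flow of $-\bar\nabla x$. This gives open sets $\Omega_t\subset M$ and diffeomorphisms $\pi_t:\Omega_t\to\{x>x_0\}\subset\bar M$ such that $\partial_t\pi=-\bar\nabla x$ and
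\begin{equation}\label{chart}
|\bar\nabla^j((\pi_t)_*g(t)-\bar g)|\le C_je^{-c_jx},\qquad j\ge0.
\end{equation}
The constants do not depend on $t$. Write $\pi=(\pi_B,\hat y)$ and $\hat x=x\circ\pi$. Then $\Box\hat x=-1+O(e^{-c\hat x})$ and $\Box\hat y=O(e^{-c\hat x})$. Nothing is known at this stage about $M\setminus\Omega_t$.

The tangent flow at infinity is the cylinder (\cite{BL}, Lemma 6.38). Hence all pointed Nash entropies are bounded below by the entropy of the cylinder, which equals $\log(2/e)$ for $m=2$. Moreover, $R\ge0$ by \cite{Chen}.

Given a point $(P,t)$, let $\nu_\tau$ be its conjugate heat kernel measure at time $t-\tau$. We use the following facts from \cite{HN,Bamler1}; see \cite{Bamler4}, Appendix A, for the noncompact setting.
\begin{itemize}
\item The heat equation does not increase Lipschitz constants.
\item A $1$-Lipschitz function has variance at most $2\tau$ with respect to $\nu_\tau$.
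\item Sets $E,E'$ at distance $d$ satisfy $\nu_\tau(E)\,\nu_\tau(E')\le e^{-d^2/(8\tau)}$.
\item The density of $\nu_\tau$ is at most $C\tau^{-n/2}$.
\end{itemize}

For $z\in\R^l$, define $\varrho=\big(\hat x-\sqrt{x_1^2+|\hat y-z|^2}\big)_+$, extended by $0$ to $M$. We fix $x_1$ so large that $\Box\varrho\le-\frac45$ and $|\nabla\varrho|\le2$ on $\{\varrho>0\}$.

\begin{lemma}\label{concentration}
Let $\varrho_0=\varrho(P,t)$. Then
\[\nu_\tau\big(\{\varrho\le\tfrac18(\varrho_0+\tau)\}\big)\le Ce^{-c(\varrho_0+\tau)}.\]
The constant $C$ is uniform if $\varrho_0\ge40$, and is locally bounded in $(P,t)$ in general.
\end{lemma}

\textbf{Proof.}
Suppose first that $\varrho_0\ge40$. The function
\[\min\big\{1,\exp\big(-\tfrac1{20}(\varrho-\tfrac12\varrho_0-\tfrac12\tau)\big)\big\}\]
is a supersolution of the heat equation, since $\frac1{20}(\frac45-\frac12)>\frac4{400}$. Its value at $(P,t)$ is less than $\frac12$. So $\{\varrho\ge\frac12(\varrho_0+\tau)\}$ has measure at least $\frac12$. By Gaussian concentration, $\{\varrho\le\frac14(\varrho_0+\tau)\}$ has exponentially small measure.

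For general $P$, choose $P'$ with $\varrho(P',t)\ge40$. The integrals of the $2$-Lipschitz function $\min\{\varrho,\tau/4\}$ against the two kernels differ by at most $2d_t(P,P')$. Hence $\nu_\tau(\{\varrho\ge\tau/5\})\ge\frac12$ for large $\tau$, and we apply Gaussian concentration again. \\

\begin{proposition}\label{caloric}
There are smooth functions $f:M\times(-\infty,T)\to\R$ and $y:M\times(-\infty,T)\to\R^l$ with $\Box f=-1$ and $\Box y=0$. Both are $1$-Lipschitz on each time slice, and $|f-\hat x|+|y-\hat y|\le Ce^{-c\hat x}$ where $\hat x$ is large.
\end{proposition}

\textbf{Proof.}
Let $\zeta$ be a cutoff function which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $\tilde x=\zeta(\hat x-x_1)\,\hat x$ and $\tilde y=\zeta(\varrho)(\hat y-z)$, both extended by $0$. Then
\[|\Box\tilde x+1|+|\Box\tilde y|\le C(1+\tilde x)e^{-c\varrho},\qquad\int\tilde x^2\,d\nu_\tau\le C(1+\tilde x(P,t)+\tau)^2.\]
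By Lemma \ref{concentration} and Duhamel's formula, the limits
\[f(P,t)=\lim_{\tau\to\infty}\Big(\int\tilde x\,d\nu_\tau-\tau\Big),\qquad y(P,t)=z+\lim_{\tau\to\infty}\int\tilde y\,d\nu_\tau\]
exist locally uniformly. They solve the stated equations. The same lemma shows that $y$ does not depend on $z$. Taking $z=\hat y(P,t)$ gives the exponential estimate.

For the Lipschitz bounds, take $z=0$ and a unit vector $e\in\R^l$. We may replace $\tilde x$ by $\max\{\tilde x,\tau/8\}$. Similarly, we may replace $\langle\tilde y,e\rangle$ by the truncation of $\langle\hat y,e\rangle$ at the levels $\pm(\hat x-\tau/16)_+$. For large $\tau$, neither function changes on $\{\varrho\ge\tau/8\}$, so the limits are unaffected. The new functions are $(1+o(1))$-Lipschitz on $M$ as $\tau\to\infty$. This completes the proof. \\

\section{A comparison principle}\label{sec.comparison}

Let $U:M\times I\to\bar M$ be a solution of
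\begin{equation}\label{hmhf}
\partial_tU=\Delta U-\bar\nabla x.
\end{equation}
For an orthonormal frame $e_i$ of $g(t)$, put $U_i=dU(e_i)$. Define sections of $U^*\mathrm{Sym}^2T\bar M$ by
\[A=\sum_iU_i\otimes U_i,\qquad H=\bar g-A.\]
The map $U$ is $1$-Lipschitz if and only if $H\ge0$. We use the convention $\overline{\Rm}(H)_{ab}=\bar R_{acbd}H_{cd}$, so that $\overline{\Rm}(\bar g)=\overline{\Ric}$. Let $\xi=x\circ U$.

\begin{lemma}\label{evolution}
With respect to the pullback connection,
\[\Box H=2\sum_{i,j}\nabla_jU_i\otimes\nabla_jU_i+\overline{\Rm}(H)A+A\,\overline{\Rm}(H).\]
Moreover, $\Box\xi=-1+\langle\overline{\Ric},H\rangle$.
\end{lemma}

\textbf{Proof.}
Let the frame evolve by $\partial_te_i=\Ric(e_i)$, and differentiate \eqref{hmhf}. The Ricci curvature of $g$ cancels, and $\bar\nabla^2x=\overline{\Ric}$. Hence
\[\Box U_i=\overline{\Rm}(A)U_i-\overline{\Ric}\,U_i=-\overline{\Rm}(H)U_i.\]
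This gives the first identity. The second follows from $\Box\xi=-|\bar\nabla x|^2-\langle\overline{\Ric},A\rangle$. \\

The model has bounded nonnegative sectional curvature. So the largest eigenvalue $a$ of $A$ satisfies $\Box a\le Ca(a-1)_+$ in the viscosity sense. By the maximum principle, a solution with bounded gradient which is initially $1$-Lipschitz remains so (compare \cite{LT}). Therefore, smooth $1$-Lipschitz initial data give a solution up to time $T$. The same holds if the metric of $B$ is multiplied by a constant.

\begin{definition}\label{admissible}
Consider a complete connected ancient flow with bounded curvature on compact time intervals, whose Nash entropy is bounded below by that of the cylinder. A pair $(f,U)$ is \textit{admissible} if the following holds:
\begin{itemize}
\item[(i)] $\Box f=-1$ and $|\nabla f|\le1$.
\item[(ii)] $U=(u,y)$ solves \eqref{hmhf}, and $H\ge0$.
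\item[(iii)] The function $\delta=\xi-f$ is nonnegative, and $f\ge-C$.
\item[(iv)] At each time, $U$ maps $\{\xi>x_2\}$ diffeomorphically onto $\{x>x_2\}$. There, $h=U_*g-\bar g$ and $\delta$ decay exponentially in $x$, together with each derivative, uniformly in $y$ and $t$.
\end{itemize}
We say that a flow is \textit{exponentially asymptotic} to $\bar M$ if it has an admissible pair.
\end{definition}

\begin{proposition}\label{existence}
Every linear-mode flow has an admissible pair, with $f$ and $y$ as in Proposition \ref{caloric}.
\end{proposition}

\textbf{Proof.}
The idea is to compare first with a slightly larger Bryant soliton. This leaves enough room to collapse the unknown part of $M$.

\textit{Step 1: Initial data.} Write the metric of $B$ as $ds^2+F(s)^2g_{S^m}$. For small $\varepsilon>0$, put $v=1-\varepsilon$, $w=v+\varepsilon^{10}$, and
\[\Lambda(s)=\min\big\{v(s-\varepsilon^{-1})_+,\ F^{-1}(vF(s))\big\}.\]
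Since $F$ is increasing and concave, $0\le\Lambda'\le v$ and $F(\Lambda)\le vF$. So $\Lambda$ defines a $v$-Lipschitz radial map of $B$ to itself.

At time $t_\varepsilon=-\varepsilon^{-3}$, let $u_\varepsilon$ be the composition of $\pi_B$ with this map. We extend it to $M$ by sending all remaining points to the tip. Consider the map
\[(u_\varepsilon,\tfrac vw\,y):M\to(B,w^{-2}\bar g)\times\R^l.\]
Where $s\ge\varepsilon^{-1}$, the errors in \eqref{chart} and Proposition \ref{caloric} are much smaller than $\varepsilon^{10}$. Elsewhere, $u_\varepsilon$ is constant. Hence this map has Lipschitz constant less than $1$, and we may smooth $\Lambda$ at its two corners.

We evolve $u_\varepsilon$ by $\partial_tu_\varepsilon=\Delta u_\varepsilon-w^2\bar\nabla x$, which is \eqref{hmhf} for the rescaled target. The combined map stays $1$-Lipschitz. The function $\xi_\varepsilon=w^{-2}\,x\circ u_\varepsilon$ satisfies $\Box\xi_\varepsilon\ge-1$.

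\textit{Step 2: Passing to the limit.} For $s\ge C\varepsilon^{-2}$, the second term in the definition of $\Lambda$ is the smaller one. By \eqref{F.asymptotics}, at time $t_\varepsilon$ we have
\[\xi_\varepsilon\ge\hat x-C\varepsilon\log\hat x-C\varepsilon^{10}\hat x\qquad\text{where }\hat x\ge C\varepsilon^{-2}.\]
By Lemma \ref{concentration}, the conjugate heat kernel at time $t_\varepsilon$ is concentrated where $\hat x$ is comparable to $\varepsilon^{-3}$. Integrating against it gives $\xi_\varepsilon\ge f-o(1)$ locally uniformly as $\varepsilon\to0$.

Fix a time $t$ and a sphere $S=\{\hat x=X,\ \hat y=y_*\}$ with $X$ large. We regard $S$ as a fixed subset of $M$. At each earlier time it is again a coordinate sphere, with a larger value of $\hat x$. Lemma \ref{concentration} is uniform in this region, so $\xi_\varepsilon\ge f-o(1)>0$ on $S\times[t_\varepsilon,t]$. Thus the angular part of $u_\varepsilon|_S$ is defined at all these times, and has degree $1$.

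Since $u_\varepsilon$ does not increase area, $\min_S\xi_\varepsilon$ is bounded independently of $\varepsilon$. By the Lipschitz bound and interior estimates, a subsequence converges smoothly to a map $u$. Then $U=(u,y)$ satisfies (ii), we have $\delta\ge0$, and the angular part of $u|_S$ has degree $1$.

\textit{Step 3: Behavior at infinity.} From now on, we regard $F$ as a function of $x$. Let $J\in[0,1]$ be the absolute Jacobian of $du|_{TS}$, followed by orthogonal projection to the tangent space of the sphere of symmetry. The degree gives
\[\int_SJ\,F(\xi)^{-m}\ge|S^m|.\]
On the other hand, $\xi\ge f\ge X-Ce^{-cX}$ on $S$, and the area of $S$ is at most $(1+Ce^{-cX})|S^m|F(X)^m$. Hence the mean values of $1-J$ and $\min\{\delta,1\}$ over $S$ are exponentially small in $X$.

This holds for all $y_*$ and all large $X$. In this region, all derivatives of $dU$ and $df$ are bounded by interior estimates. By interpolation, $1-J$, $\delta$, and $\nabla\delta$ are exponentially small pointwise. It follows that $H$ is exponentially small in the spherical and radial directions. The same holds in the directions of $\R^l$, by Proposition \ref{caloric}. As $H\ge0$, the whole tensor is exponentially small. Its derivatives are then controlled by interpolation.

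\textit{Step 4: The remaining region.} Fix a large number $X$, and let $D_t=M\setminus\{\hat x>X\}$. On $\partial D_t$ we have $\xi<X+1$. Since $\Box\xi\le0$, the function equal to $(\xi-X-1)_+$ on $D_t$ and $0$ elsewhere is a Lipschitz subsolution. Its integral against $\nu_\tau$ tends to $0$ as $\tau\to\infty$, by Lemma \ref{concentration}. So $\xi\le X+1$ on $D_t$.

Consequently, $U$ is a proper local diffeomorphism of degree $1$ over $\{x>x_2\}$ if $x_2$ is large. This proves (iv).

Finally, suppose that $f(P,t)=-\sigma$ with $\sigma$ large. Put $\tau=\sigma+K\sqrt\sigma$, where $K$ is a large dimensional constant. With respect to $\nu_\tau$, the function $f$ has mean $K\sqrt\sigma$, and $y$ has mean $y(P,t)$. By the variance bound, the set
\[\{\sqrt\sigma\le f\le2K\sqrt\sigma,\ |y-y(P,t)|\le K\sqrt\sigma\}\]
has measure at least $\frac12$. By (iv), its volume is at most $C\sigma^{k/2+m/4}$. The bound on the density of $\nu_\tau$ gives $\frac12\le C\sigma^{-m/4}$. So $f$ is bounded below. This completes the proof of Proposition \ref{existence}. \\

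From now on, we consider an arbitrary flow with an admissible pair. Let $H_B$ be the block of $H$ tangent to $B$. By Lemma \ref{evolution}, the functions $\delta$ and $\tr H_B$ are nonnegative supersolutions of the heat equation.

\begin{lemma}\label{vanishing}
If $\delta$ or $\tr H_B$ vanishes at a point at time $t_0$, then $H=0$ for $t\le t_0$. If $H=0$ at some time, then the flow is standard from that time on.
\end{lemma}

\textbf{Proof.}
We have $\Box\delta=\langle\overline{\Ric},H\rangle$, and $B$ has positive Ricci curvature. In either case, the strong maximum principle gives $H_B=0$ for $t\le t_0$. Lemma \ref{evolution} then gives $\nabla du=0$. Since $H\ge0$, the mixed block of $H$ vanishes too.

Thus $M$ is locally a product, $u$ is the projection to one factor, and $y$ depends only on the other. So $|H|$ is constant along horizontal geodesics. Each point lies on such a geodesic along which $\xi\to\infty$. By (iv), $H=0$.

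If $H=0$ at some time, then $U$ is a local isometry from a complete manifold to the simply connected manifold $\bar M$. It is therefore an isometry. The last assertion follows from forward uniqueness \cite{CZ}. \\

\section{Asymptotics near the model}\label{sec.decay}

We write $\bar L=\bar\Delta+\bar\nabla_{\bar\nabla x}$. Let $\kappa_*$ be the largest eigenvalue of $\overline{\Ric}$.

\begin{lemma}\label{barrier}
For each $\alpha\in(0,1)$, there is a positive function $\phi_\alpha(x)$ comparable to $e^{-\alpha x}$ such that $(\bar L+2\kappa_*)\phi_\alpha\le-c(\alpha)\phi_\alpha$ and $|\phi_\alpha'|+|\phi_\alpha''|\le2\phi_\alpha$.
\end{lemma}

\textbf{Proof.}
Since $B$ has positive sectional curvature and dimension at least $3$, we have $2\kappa_*<\bar R$. So
\[(\bar L+2\kappa_*)e^{-x}=-(\bar R-2\kappa_*)e^{-x}<0.\]
For large $x$, we also have $(\bar L+2\kappa_*)e^{-\alpha x}\le-\frac12\alpha(1-\alpha)e^{-\alpha x}$. We take $\phi_\alpha=e^{-x}+\eta e^{-\alpha x}$ with $\eta$ small. \\

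Given $\varepsilon_0>0$, we say that a point is \textit{bad} if $\tr H\ge\varepsilon_0$ there. Let $\mathcal S\subset\R^l\times(-\infty,T)$ be the set of values of $(y,t)$ at bad points. Let $d(y,t)$ be a smoothing of the distance to $\mathcal S$. We choose it to differ from the distance by at most $1$, and to have bounded first and second derivatives. If $\mathcal S$ is empty, we put $d=\infty$.

\begin{proposition}\label{decay}
Given $\alpha\in(0,1)$, there are $\varepsilon_0>0$ and $\gamma>0$ such that
\[\tr H+\delta\le Ce^{-\alpha\xi-\gamma d(y,t)}.\]
Where $x$ is large, $h$, $\delta$, and each of their derivatives satisfy a bound of the same form.
\end{proposition}

\textbf{Proof.}
If $dU$ is an isometry at a point, then Koszul's formula expresses $\nabla dU$ in terms of $\nabla H$. By continuity, $|\nabla dU|\le C|\nabla H|$ where $\tr H\le\varepsilon_0$. On this set, Lemma \ref{evolution} gives
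\begin{align*}
\Box\tr H&\le2\kappa_*\tr H+C|\nabla H|^2,\\
\Box|H|^2&\le-|\nabla H|^2+C|H|^2,\\
\Box\delta&\le\tr H.
\end{align*}
Hence, for a large constant $K$, the bounded function $E=\tr H+K|H|^2+\varepsilon_0\delta$ satisfies
\[\Box E\le(2\kappa_*+C\varepsilon_0)E\qquad\text{where }\tr H\le\varepsilon_0.\]

By (iv), we have $E\le C\phi_{\alpha'}(\xi)$ for some $\alpha'\in(0,1)$. On the same set,
\[\Box\phi_\alpha(\xi)=-(\bar L\phi_\alpha)(\xi)+O(\varepsilon_0)\phi_\alpha(\xi),\]
and similarly for $\alpha'$. Recall that $\Box y=0$ and that $y$ is $1$-Lipschitz. If $\varepsilon_0$ and $\gamma$ are small, it follows that
\[W=C_1\phi_\alpha(\xi)e^{-\gamma d}+\sigma\phi_{\alpha'}(\xi)e^{-\gamma t}\]
satisfies $\Box W\ge(2\kappa_*+C\varepsilon_0)W$ there, for all $C_1,\sigma>0$.

At bad points, $\xi$ and $d$ are bounded. So we can choose $C_1$, independently of $\sigma$, such that $W>E$ at all bad points. Moreover, $W\ge E$ if $-t$ is large. The maximum principle applied to the bounded function $(E-W)_+$ gives $E\le W$. We now send $\sigma\to0$.

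The metric $U_*g$ solves the Ricci--DeTurck equation with drift $\bar\nabla x$. Interior estimates give the bounds on derivatives. This completes the proof. \\

Theorem \ref{comparison} follows from Propositions \ref{existence} and \ref{decay}. We also record the following consequence.

\begin{lemma}\label{bad.points}
If the flow is not standard, then it has bad points at arbitrarily negative times.
\end{lemma}

\textbf{Proof.}
Suppose there are none before $t_0$. Applying Proposition \ref{decay} on $(-\infty,t_0)$ gives $H=0$ there. By Lemma \ref{vanishing}, the flow is standard. \\

\section{The averaged equations}\label{sec.average}

In this section, we assume that the flow is not standard. We translate and restrict time so that $T=0$. We fix $\alpha\in[\frac9{10},1)$, and take $\varepsilon_0$ and $\mathcal S$ from Proposition \ref{decay}. Using $U$, we regard all quantities as being defined on $\{x>x_2\}\subset\bar M$.

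Choose $(y_i,t_i)\in\mathcal S$ with $t_i\le-i^2$. Put
\[\omega_i=e^{-|(y-y_i,\,t-t_i)|/i},\qquad N_i=\int_{\mathcal S_1}\omega_i\,dy\,dt,\]
where $\mathcal S_1$ is the unit neighborhood of $\mathcal S$. Then $N_i\ge c$. For each $\gamma'>0$ and all large $i$, we have
\begin{equation}\label{weights}
\int\omega_i\,e^{-\gamma'd}\,dy\,dt\le C(\gamma')N_i.
\end{equation}
Indeed, $e^{-\gamma'd}$ is bounded by a multiple of the convolution of $e^{-\gamma'|\cdot|}$ with the characteristic function of $\mathcal S_1$, and $|D\log\omega_i|\le1/i$.

Let $Z$ be a tensor field which satisfies the bounds in Proposition \ref{decay}, and let $Z^\circ$ be its average over $SO(m+1)$. After passing to a subsequence, we may define
\[\langle Z\rangle=\lim_{i\to\infty}\frac1{N_i}\int_{t<0}\omega_i\,Z^\circ\,dy\,dt.\]
The limit exists in $C^\infty_{\rm loc}$. It is rotationally symmetric, independent of $y$ and $t$, and of size $O(e^{-\alpha x})$. Integration by parts gives $\langle\partial_tZ\rangle=0$ and $\langle\partial_yZ\rangle=0$. The boundary term at $t=0$ disappears because $t_i\le-i^2$.

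Put $\mathbf h=\langle h\rangle$ and $\mathbf d=\langle\delta\rangle$. Since $U$ is $1$-Lipschitz, $h\ge H\ge0$, and so $\mathbf h\ge0$. We write $\mathcal E$ for any term which is $O(e^{-9x/5})$ together with each of its derivatives.

\begin{lemma}\label{linear}
We have
\[\bar L\mathbf h+2\overline{\Rm}(\mathbf h)=\mathcal E,\qquad\bar L\mathbf d+\langle\overline{\Ric},\mathbf h\rangle=\mathcal E.\]
\end{lemma}

\textbf{Proof.}
Up to terms which are at least quadratic in $h$, $\delta$, and their derivatives, we have
\[\partial_th=\bar Lh+2\overline{\Rm}(h),\qquad\partial_t\delta=\bar L\delta+\langle\overline{\Ric},h\rangle.\]
The omitted terms are $O(e^{-2\alpha x-\gamma d})$. We average, and use \eqref{weights}. \\

The next lemma gives a lower bound for averages. We fix a large number $x_3>x_2$. Given $A>1$, the \textit{window} of a point $(y',t')\in\mathcal S$ is the set
\[\{\xi=x_3,\ |y-y'|\le3A,\ t'+1\le t\le t'+3A\}.\]

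\begin{lemma}\label{lower}
Let $Z\ge0$ be a function with $\Box Z\ge0$ which satisfies the bounds in Proposition \ref{decay}. Suppose that, for each $A$, there is $c>0$ such that $Z\ge c$ on the window of each $(y',t')\in\mathcal S$ with $-t'$ large. Then $\langle Z\rangle\ge ce^{-6x/5}$ for large $x$.
\end{lemma}

\textbf{Proof.}
Define
\[\varphi=1-A^{-2}\Big(|y-y'|^2+\big(f-x_3-\tfrac75(t-t'-2A)\big)^2\Big),\qquad W=e^{-6f/5}\varphi_+^3.\]
Let $D\varphi$ be the gradient of $\varphi$ in the variables $(f,y)$. Then $|D\varphi|^2=4A^{-2}(1-\varphi)$.

On $\{\xi\ge x_3\}$, the Gram matrix of $(\nabla f,\nabla y)$ differs from the identity by $O(x_3^{-1})$. The speed $\frac75$ is chosen so that
\[\Box\varphi+\tfrac{12}5\langle\nabla f,\nabla\varphi\rangle=O(A^{-2}+x_3^{-1}|D\varphi|).\]
Since $\frac65-\frac{36}{25}<-\frac15$, on $\{\varphi>0\}$ we obtain
\[e^{6f/5}\,\Box W\le-\tfrac15\varphi^3+C\varphi^2(A^{-2}+x_3^{-1}|D\varphi|)-5\varphi|D\varphi|^2.\]
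The right hand side is nonpositive if $x_3$ and $A$ are large.

Within $\{\xi\ge x_3\}$, the function $W$ vanishes at time $t'$ and has compact support at each time. Its support meets $\{\xi=x_3\}$ only inside the window. By the maximum principle, $Z\ge cW$.

Thus, for each large $x$, we have $Z\ge ce^{-6x/5}$ at level $x$ over a translate of the unit ball around $(y',t')$. The translation depends only on $x$ and $A$, so it changes $\omega_i$ by a factor $1+o(1)$. The times $t'\ge t_i/2$ contribute $o(1)$ to $N_i$. From this, the assertion follows. \\

\section{Reduction to steady solitons}\label{sec.reduction}

We measure the failure of the soliton equation by
\[Q=R-2\Delta f+1-|\nabla f|^2.\]

\begin{lemma}\label{Q}
We have $\Box Q=2|\Ric-\nabla^2f|^2$ and $Q\ge0$. In particular,
\[Q(P,t)\ge2\int_0^\infty\!\!\int|\Ric-\nabla^2f|^2\,d\nu_\tau\,d\tau.\]
\end{lemma}

\textbf{Proof.}
The first identity is a combination of
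\[\Box R=2|\Ric|^2,\qquad\Box\Delta f=2\langle\Ric,\nabla^2f\rangle,\qquad\Box|\nabla f|^2=-2|\nabla^2f|^2.\]
The last equation gives $\int_0^\infty\int|\nabla^2f|^2\,d\nu_\tau\,d\tau\le\frac12$. Since $Q\ge-2|\Delta f|$, it follows that $\limsup_{\tau\to\infty}\int Q\,d\nu_\tau\ge0$. We now apply Duhamel's formula. \\

\begin{proposition}\label{Q.decay}
In the setting of Section \ref{sec.average}, we have $\langle Q\rangle=O(e^{-9x/5})$.
\end{proposition}

\textbf{Proof.}
Let $\dv_x=e^{-x}\,\overline{\dv}\,e^x$ be the weighted divergence on the model. The function $Q$ vanishes on the model, and so does $\Ric-\nabla^2f$. Perelman's variation formula for the weighted scalar curvature (\cite{Perelman}, Section 1) therefore gives
\[\langle Q\rangle=\dv_x\dv_x\mathbf h-\bar L(\tr\mathbf h-2\mathbf d)+\mathcal E.\]
By Lemma \ref{linear}, $\bar L(\tr\mathbf h-2\mathbf d)=\mathcal E$.

On a steady gradient soliton, every vector field $X$ satisfies
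\[(\bar L+2\overline{\Rm})\,\mathcal L_X\bar g=\mathcal L_{\bar LX}\,\bar g\]
(compare \cite{Brendle13}). Taking adjoints with respect to $e^x\,d\mathrm{vol}$ gives $\dv_x(\bar L+2\overline{\Rm})=\bar L\dv_x$. Let $V$ be the part of $\dv_x\mathbf h$ tangent to $B$. The other part is independent of $y$, and hence divergence free. We conclude that
\[\langle Q\rangle=\dv_xV+\mathcal E,\qquad\bar LV=\mathcal E.\]

The one-form $V$ is rotationally symmetric, and hence closed. As $\overline{\Ric}-\bar\nabla^2x=0$, the weighted Bochner formula gives $\bar LV=d(\dv_xV)$. Consequently, $d\langle Q\rangle=\mathcal E$. Integrating from infinity completes the proof. \\

We next need a compactness statement. In dimension $4$, it uses the following facts from Bamler's theory (\cite{Bamler2} and \cite{Bamler3}, Section 2).

A sequence of pointed flows with a lower bound on the Nash entropy subconverges to a metric flow. The convergence is smooth on the regular part, and the Nash entropy passes to the limit. Each tangent flow at infinity of such a limit is a metric soliton. A four-dimensional metric soliton with vanishing scalar curvature is a static cone $\R^4/\Gamma$, with entropy $-\log|\Gamma|$. Finally, a point whose Nash entropy is close to $0$ at some scale has curvature radius at least a fixed multiple of that scale.

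\begin{lemma}\label{compactness}
Let $(y_i',t_i')\in\mathcal S$ with $t_i'\to-\infty$. Fix $A$, and let $(P_i,s_i)$ lie in the window of $(y_i',t_i')$. Suppose that either the curvature is bounded, or $n=4$ and $Q(P_i,s_i)\to0$. Then, after translating $y$ and passing to a subsequence, the following holds:
\begin{itemize}
\item[(i)] The flows $(M,g(s_i+t),P_i)$, $t<0$, converge smoothly to a complete flow with bounded curvature. The pairs $(f,U)$ converge to an admissible pair.
\item[(ii)] The limit has a bad point at some time $t\le-1$.
\item[(iii)] If $Q(P_i,s_i)\to0$, then the limit satisfies $\Ric=\nabla^2f$ and $R+|\nabla f|^2=1$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
If the curvature is bounded, then (i) follows from Hamilton's compactness theorem, and (iii) from Lemma \ref{Q}.

In the other case, we take the limit with respect to the conjugate heat kernels based at $(P_i,s_i)$. The functions $f$ converge smoothly on the regular part. By Lemma \ref{Q}, $\Ric=\nabla^2f$ and $Q=0$ there. This gives $R+|\nabla f|^2=1$, so $0\le R\le1$.

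We claim that the curvature radius is bounded below on the regular part. Otherwise, we rescale so that it equals $1$ along a sequence of points, and pass to a further limit. This limit is scalar flat. Its tangent flow at infinity is therefore $\R^4/\Gamma$, with $1/|\Gamma|\ge2/e>1/2$. So $\Gamma$ is trivial. The Nash entropy at the base points then tends to $0$ at every fixed scale. Hence their curvature radius tends to infinity, which is a contradiction.

The claim shows that the limit is smooth and complete, with bounded curvature. The properties in Definition \ref{admissible} are uniform, and pass to the limit. This proves (i) and (iii).

To prove (ii), let $(P_i',t_i')$ be a bad point with $y=y_i'$. The function $f$ is bounded at these points. Fix a large $\tau$. By the variance bound, the conjugate heat kernel of $(P_i',t_i')$ at time $t_i'-\tau$ gives measure at least $\frac34$ to
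\[\{|f-\tau|+|y-y_i'|\le\tau/2\}.\]
By Definition \ref{admissible}(iv), these sets correspond to subsets of a fixed compact set in the limit.

On the limit, we can find a function $0\le\varphi\le1$, with compact support in space, which equals $1$ on that set and satisfies $|\Box\varphi|\le1/(4\tau)$. We transplant $\varphi$ to $M$. Duhamel's formula gives $\varphi(P_i',t_i')>0$ for large $i$. So the bad points subconverge to a point of the limit. This completes the proof of Lemma \ref{compactness}. \\

\begin{lemma}\label{not.product}
Suppose that an admissible pair satisfies $\Ric=\nabla^2f$ and $R+|\nabla f|^2=1$. If the soliton is homothetic to $\bar M$, then $H=0$.
\end{lemma}

\textbf{Proof.}
Identify the soliton with a rescaling of $\bar M$. Then $f-x$ has vanishing Hessian, so it is an affine function on $\R^l$. Since $f$ is bounded below, $f-x$ is constant. The identity $R+|\nabla f|^2=1$ fixes the scale. By Definition \ref{admissible}(iv), $R=\bar R(f)+O(e^{-cf})$ for large $f$. Hence $f=x\ge0$.

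The angular part of $u$ has degree $1$ on a sphere $\{\xi=X,\ y=0\}$, and $M$ is contractible. So $u$ takes some point to the tip. At that point, $0\le\delta=-f\le0$. This holds at each time, so the assertion follows from Lemma \ref{vanishing}. \\

We can now prove Theorem \ref{main}. Suppose the flow is not standard. By Proposition \ref{Q.decay}, the conclusion of Lemma \ref{lower} fails for $Z=Q$. Hence, for some $A$, there are points $(y_i',t_i')\in\mathcal S$ with $t_i'\to-\infty$, and points $(P_i,s_i)$ in their windows, such that $Q(P_i,s_i)\to0$. By Lemma \ref{compactness}, a subsequence converges to a steady gradient soliton with bounded curvature and an admissible pair. This limit has a bad point. By Lemma \ref{not.product}, it is not homothetic to $\bar M$. This completes the proof of Theorem \ref{main}.

\section{Ruling out a nonzero mass}\label{sec.rigidity}

Let $\mathbf n$ be the radial component of $\mathbf h$. Let $\mathbf s$ and $\mathbf p$ be its traces over the sphere and over $\R^l$. These are nonnegative functions of $x$. Put $G=x^{-m/2}e^{-x}$. By Appendix \ref{appendix}, for each $a\ne0$ we have
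\begin{equation}\label{G}
-\bar L(x^aG)=(a+o(1))\,x^{a-1}G\qquad\text{as }x\to\infty.
\end{equation}

The next result shows that a flow which is not standard deviates from the model by a definite amount.

\begin{proposition}\label{mass}
Suppose that the flow has bounded curvature and is not standard. Then, for large $x$,
\[\mathbf s\ge c\,x^{3/4}G,\qquad\langle R-\bar R(\xi)\rangle=\mathbf s'+O(x^{1/4}G),\qquad\tr\mathbf h\le Cx^{5/4}G.\]
\end{proposition}

\textbf{Proof.}
We first verify the hypothesis of Lemma \ref{lower} for $Z=\tr H_B$. If it fails, then Lemma \ref{compactness} gives a limit with a bad point at a negative time, on which $\tr H_B$ vanishes at a point at time $0$. (As the curvature is bounded, the convergence extends to $t=0$.) This contradicts Lemma \ref{vanishing}. Since $h\ge H$, we conclude that
\begin{equation}\label{trace.lower}
\mathbf s+\mathbf n\ge ce^{-6x/5}.
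\end{equation}

Let $b=F_s/F$. In components, Lemma \ref{linear} gives
\begin{align*}
-\bar L\mathbf p&=\mathcal E,\\
-\bar L(\mathbf s+\mathbf n)&=2\kappa\,\mathbf s+2\lambda\,\mathbf n+\mathcal E,\\
-\bar L\mathbf s&=\big(2(m-1)K_{\rm orb}-2b^2\big)\,\mathbf s+2m(K_{\rm rad}+b^2)\,\mathbf n+\mathcal E.
\end{align*}
The function $e^{-x/2}$ is a positive supersolution of $\bar L+2/x$ for large $x$. So the comparison principle for operators with potential at most $2/x$ holds near infinity, among functions of size $O(e^{-9x/10})$. Using \eqref{G} and $2\kappa=(1+o(1))/x$, we obtain
\[\mathbf p\le Cx^{1/4}G,\qquad\mathbf s+\mathbf n\le Cx^{5/4}G.\]
By the equations, the first and second derivatives of $\mathbf p$, $\mathbf s$, and $\mathbf n$ satisfy the corresponding bounds.

The third equation and \eqref{trace.lower} give, for large $x$,
\[-\bar L\mathbf s\ge\frac4{5x}\,\mathbf s+\frac c{x^2}(\mathbf s+\mathbf n)-Ce^{-9x/5}>\frac4{5x}\,\mathbf s.\]
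In particular, $\mathbf s>0$. Comparison with $x^{3/4}G$ yields the lower bound for $\mathbf s$.

Finally, we linearize the scalar curvature. The leading terms are $-\mathbf s''-\mathbf p''$. All other coefficients are $O(1/x)$. So
\[\langle R-\bar R(\xi)\rangle=-\mathbf s''+O(x^{1/4}G).\]
The equation for $\mathbf s$ gives $\mathbf s''=-\mathbf s'+O(x^{1/4}G)$. This completes the proof. \\

\begin{proposition}\label{criterion}
Consider a flow as in Theorem \ref{main}, or a flow with bounded curvature and an admissible pair. Suppose that, for some $\alpha_1>1$ and all large $x$,
\begin{equation}\label{star}
(R-\bar R(\xi))^\circ\ge-Cx^{-1}(\tr h)^\circ-Ce^{-\alpha_1x}.
\end{equation}
Then the flow is standard.
\end{proposition}

\textbf{Proof.}
Suppose not. Condition \eqref{star} passes to limits. By Theorem \ref{main}, we may therefore assume that the curvature is bounded.

In Section \ref{sec.average}, choose $\alpha$ such that $\alpha+\alpha_1>2$. The function
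\[(R-\bar R(\xi))^\circ+Cx^{-1}(\tr h)^\circ\]
is bounded below by $-Ce^{-\alpha_1x}$. By Proposition \ref{decay}, it is also bounded below by $-Ce^{-\alpha x-\gamma d}$. Hence it is bounded below by $-Ce^{-(\alpha+\alpha_1)x/2-\gamma d/2}$.

We average this inequality using \eqref{weights}, and apply Proposition \ref{mass}. This gives $\mathbf s'\ge-Cx^{1/4}G$. Integrating from infinity, we obtain $\mathbf s\le Cx^{1/4}G$. This contradicts Proposition \ref{mass}. \\

It remains to treat the three cases of Theorem \ref{rigidity}.

\textbf{Proof of Theorem \ref{rigidity}(b).}
Since $f\le\xi$ and $\bar R$ is decreasing, we have $R\ge\bar R(\xi)$ where $\xi$ is large. So \eqref{star} holds. \\

\textbf{Proof of Theorem \ref{rigidity}(a).}
Fix $\alpha_1$ with $1<\alpha_1<\min\{c_0,\frac32\}$. By interpolation, all derivatives in \eqref{chart} are $O(e^{-\alpha_1x})$. Then $\Box(f-\hat x)$ and $\Box(y-\hat y)$ are $O(e^{-\alpha_1\hat x})$. We apply the maximum principle near infinity with the barrier
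\[Ce^{-9\hat x/10}+\sigma e^{-\alpha'\hat x-\gamma t},\]
where $\gamma\ll\alpha'\ll1$, and send $\sigma\to0$. Together with Proposition \ref{decay}, this shows that $\xi-\hat x$, $y-\hat y$, and their derivatives are $O(e^{-9\hat x/10})$.

Consider a sphere $S=\{\xi=X,\ y=y_*\}$, and let $\varphi$ be the mean value of $\hat x-X$ over $S$. We compute the area of $S$ in the two charts $\pi$ and $U$. Discarding quadratic terms, we obtain
\[m\,(\log F)'(X)\,\varphi=\tfrac12(\tr_Sh)^\circ+O(e^{-\alpha_1X}).\]
Similarly,
\[(R-\bar R(\xi))^\circ=\bar R'(X)\,\varphi+O(e^{-\alpha_1X}).\]
Now $(\log F)'$ is comparable to $X^{-1}$, and $\bar R'=O(X^{-2})$. So \eqref{star} holds. \\

\textbf{Proof of Theorem \ref{rigidity}(c).}
The condition on the eigenvalues is closed. By Theorem \ref{main}, it suffices to consider a steady soliton with bounded curvature and an admissible pair, where $\Ric=\nabla^2f$ and $R+|\nabla f|^2=1$. We will show that $R\ge\bar R(f)$.

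Let $L=\Delta+\nabla_{\nabla f}$. For $a>0$ with $f+a\ge0$, put
\[Z_a=R-\bar R(f+a)=\psi(f+a)-|\nabla f|^2.\]
We evaluate the functions $\psi,\kappa,\lambda,\beta$ of Appendix \ref{appendix} at $f+a$. Then
\[LZ_a=\psi''|\nabla f|^2+\psi'-2|\Ric|^2,\qquad\Ric(\nabla f)=\lambda\nabla f-\tfrac12\nabla Z_a.\]

Let $\Pi$ be the projection onto a span of eigenvectors for the $m+1$ largest Ricci eigenvalues. The remaining eigenvalues are nonpositive. Hence
\[\langle\Ric,\Pi\rangle\ge R,\qquad|\nabla f-\Pi\nabla f|\le\frac{|\nabla Z_a|}{2\lambda}.\]
We apply the inequality $|\Ric|^2\ge2\langle\Ric,\Theta\rangle-|\Theta|^2$ with $\Theta=\kappa\Pi-\beta\,df\otimes df$. Locally, this gives
\[|\Ric|^2\ge\lambda^2+m\kappa^2-C(|Z_a|+|\nabla Z_a|).\]
By \eqref{ode}, it follows that $LZ_a\le C(|Z_a|+|\nabla Z_a|)$. So a nonnegative $Z_a$ is either positive or identically zero. The same holds on any pointed limit of the soliton along points where $f$ is bounded. On such a limit, $f$ is unbounded above, because $Lf=1$.

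Since $R=\bar R(f)+O(e^{-cf})$, we have $Z_a>0$ for large $f$, locally uniformly in $a>0$. Moreover, $R$ has a positive lower bound on each sublevel set of $f$. Otherwise, $R$ would vanish identically on a limit, by the strong maximum principle. Hence $Z_a\ge0$ for large $a$.

Let $a_*$ be the infimum of all $a>0$ such that $f+a\ge0$ and $Z_a\ge0$. Suppose that $a_*>0$. Then either $\inf f=-a_*$, or $Z_{a_*}$ has infimum $0$ on a sublevel set of $f$. In both cases, we find a limit on which $Z_{a_*}$ vanishes somewhere. (In the first case, it vanishes at a minimum point of $f$.) So $Z_{a_*}$ vanishes identically on the limit. This contradicts its positivity for large $f$.

Thus $a_*=0$, and $R\ge\bar R(f)\ge\bar R(\xi)$. By Proposition \ref{criterion}, the soliton is standard. This completes the proof of Theorem \ref{rigidity}.

\appendix
\section{The Bryant soliton}\label{appendix}

The Bryant soliton \cite{Bryant} has the form $ds^2+F^2g_{S^m}$, and has positive sectional curvature. Its radial and orbital sectional curvatures are
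\[K_{\rm rad}=-F_{ss}/F,\qquad K_{\rm orb}=(1-F_s^2)/F^2.\]
Let $\lambda$ and $\kappa$ be the radial and spherical Ricci eigenvalues. Put $\psi=|\bar\nabla x|^2=1-\bar R$ and $\beta=(\kappa-\lambda)/\psi$. All four are smooth functions of $x\in[0,\infty)$.

A prime denotes the derivative with respect to $x$. For a function $\phi(x)$, we have $\bar L\phi=\psi\phi''+\phi'$. The soliton equation gives $\psi'=2\lambda$, $(\log F)'=\kappa/\psi$, and
\begin{equation}\label{ode}
\psi\psi''+\psi'=2(\lambda^2+m\kappa^2).
\end{equation}
As $x\to\infty$, the following asymptotics hold (see \cite{Bryant} and \cite{BDNS}, Appendix A):
\[x\sim s,\qquad\kappa\sim(m-1)K_{\rm orb}\sim\frac1{2x},\qquad\lambda\sim\frac m{4x^2},\qquad\bar R\sim\frac m{2x}.\]
In particular, $F_s/F\sim1/(2x)$. The identity $\kappa=K_{\rm rad}+(m-1)K_{\rm orb}$ gives $\kappa F^2=m-1+O(1/x)$. Hence
\begin{equation}\label{F.asymptotics}
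(F^2)'=2(m-1)+O(1/x),\qquad F^2=2(m-1)x+O(\log x).
\end{equation}

\end{document}
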